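\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cl}{\mathrm{C}l}
\newcommand{\KK}{\mathrm{KK}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
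\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Equivariant $K$-theory and the determinant line]
{Equivariant $K$-theory of real vector spaces via the determinant line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Echterhoff and Pfante for the
equivariant complex $K$-theory of a finite dimensional real representation
$V$ of a compact group $G$. After passing to a double cover of $G$, Bott
periodicity for complex representations allows us to replace $V$ by its
determinant line. The formula is then read off from the exact sequence of an
interval and its two end points. No $\KK$-theory, crossed products or twisted
Thom isomorphisms are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional Euclidean space on which a compact group $G$
acts through a continuous homomorphism $\rho\colon G\to\Or(V)$. The aim of
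this note is a simple computation of $K_G^*(V)$, the equivariant complex
$K$-theory of $V$ with compact supports. One reason to be interested in these
groups is the Connes--Kasparov isomorphism \cite{CEN}, which expresses through
them the $K$-theory of the reduced $C^*$-algebra of any second countable
almost connected group.

If $V$ is a complex representation, Atiyah's equivariant Bott periodicity
theorem \cite{At} identifies $K_G^*(V)$ with the representation ring $R(G)$,
placed in degree zero. For an orientation preserving real representation
there is a similar answer in terms of a double cover of $G$, see
\cite[\S7]{CEN}. If $G$ does not preserve the orientation, both $K$-groups can
be non-zero. Karoubi \cite{Kar} computed them for finite groups, and
Echterhoff and Pfante \cite{EP} for compact groups.

To state the result of \cite{EP}, suppose that $\dim(V)$ is even, and let
$\Ad\colon\Pin(V)\to\Or(V)$ be the double covering recalled in
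\S\ref{sec-prel}. Put
\[
G_\rho=\{(x,g)\in\Pin(V)\times G:\Ad(x)=\rho(g)\}.
\]
This is an extension of $G$ by a central subgroup $\{\pm1\}$. Let $\mu$ be the
character $\det\circ\rho$, viewed on $G$ or on $G_\rho$, and let $K_\rho$ be
its kernel in $G_\rho$. A representation of $G_\rho$ or $K_\rho$ is
\emph{negative} if $-1$ acts as minus the identity. We write
$\widehat G_\rho^-$ and $\widehat K_\rho^-$ for the sets of equivalence classes
of negative irreducible representations, and $R(G_\rho)^-$ and $R(K_\rho)^-$
for the free abelian groups on these sets. Finally, for $k=1,2$, let
$\mathcal O_k$ be the set of orbits of length $k$ for the conjugation action
of $G_\rho$ on $\widehat K_\rho^-$.

\begin{theorem}[{\cite[Theorem 1.1]{EP}}]\label{thm-main}
Let $G$ be any compact group and let $\rho\colon G\to\Or(V)$ be a
representation of even dimension.
\begin{enumerate}
\item If $\rho(G)\subseteq\SO(V)$, then
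\[
K_G^0(V)\cong\bigoplus_{\widehat G_\rho^-}\Z\qquad\text{and}\qquad
K_G^1(V)=\{0\}.
\]
\item If $\rho(G)\not\subseteq\SO(V)$, then
\[
K_G^0(V)\cong\bigoplus_{\mathcal O_2}\Z\qquad\text{and}\qquad
K_G^1(V)\cong\bigoplus_{\mathcal O_1}\Z.
\]
\end{enumerate}
\end{theorem}

Odd dimensions are covered by adding a trivial line, see
Corollary~\ref{cor-all}.

The proof in \cite{EP} starts from Kasparov's $\KK^G$-equivalence between
$C_0(V)$ and the graded Clifford algebra $\Cl(V)$ \cite{Kas}. It applies the
Green--Julg theorem and then determines the crossed product $\Cl(V)\rtimes G$
together with its grading. Karoubi starts from his Thom isomorphism for
categories of Clifford modules \cite[Theorem 1.3]{Kar}, and untwists the group
action in \cite[2.6, 2.7]{Kar}. One can also combine the Thom isomorphism of
twisted $K$-theory with the description of the graded twisted $K$-groups of a
point by Freed, Hopkins and Teleman \cite[\S4]{FHT}. Each of these routes needs
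a periodicity theorem for arbitrary real representations, followed by a
computation with graded objects.

Our only deep input is periodicity for \emph{complex} representations, and we
stay within ordinary equivariant $K$-theory. Let $L$ be the real line on which
$G$ acts by $\mu$. Inside $\Cl(V)$, the unit, the space $V$ and a multiple of
the volume element span a copy of $\R\oplus V\oplus L$ all of whose non-zero
elements are invertible. This gives $\R\oplus V\oplus L$ a
$G_\rho$-equivariant Bott class, whether or not $V$ has one. Since $L\oplus L$
is complex, we may then trade $V$ for $L$. In case (ii) the outcome is an exact
sequence of $R(G)$-modules
\begin{equation}\label{eq-main}
0\longrightarrow K_G^1(V)\longrightarrow R(G_\rho)^-
\xrightarrow{\ \res\ }R(K_\rho)^-\longrightarrow K_G^0(V)\longrightarrow0,
\end{equation}
and the theorem follows by inspecting the restriction map.

The separate ingredients are known. Adding spinorial summands in order to
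compare two representations is an idea found in \cite[1.10, 1.11]{Kar}. Hu and
Kriz \cite{HK} combine it with the exact sequence of a sign representation to
treat the groups $(\Z/2)^n$. That sequence also appears in
\cite[Proposition 3.3]{Ros} and, with restriction to a subgroup of index two,
in \cite[\S3]{HKS}. Lemma~\ref{lem-spinor} is the $\Spin^c$ form of
periodicity, which we deduce from the complex form by a doubling argument in
the spirit of \cite{At}. Lemma~\ref{lem-index} is classical and is used in
\cite{EP} as well. What this note contributes is the direct reduction to the
determinant line in Proposition~\ref{prop-line}, and the resulting proof.

After the preliminaries in \S\ref{sec-prel} we prove the theorem in
\S\ref{sec-main}. In \S\ref{sec-O2} we illustrate it for $\Or(2)$.

\section{Some preliminaries on Clifford algebras and Bott periodicity}
\label{sec-prel}

Our reference for Clifford algebras is \cite{ABS}. Let $V$ be a Euclidean space
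with orthonormal basis $e_1,\dots,e_{2n}$. The real algebra $\Cl_\R(V)$ is
generated by $V$ with the relations $v^2=-|v|^2$. Its complexification
$\Cl(V)$, with the involution given by $v^*=-v$, is $*$-isomorphic to $\End(S)$
for a Hilbert space $S$ of dimension $2^n$. The group $\Pin(V)$ consists of all
$x\in\Cl_\R(V)$ with $x^*x=1$ and $xVx^*\subseteq V$. The formula
$\Ad(x)v=xvx^*$ defines a homomorphism of $\Pin(V)$ onto $\Or(V)$ with kernel
$\{\pm1\}$. The volume element $\gamma=i^ne_1\cdots e_{2n}$ satisfies
\begin{equation}\label{eq-gamma}
\gamma^*=\gamma,\qquad\gamma^2=1,\qquad\gamma v=-v\gamma,\qquad
x\gamma x^*=\det(\Ad(x))\,\gamma
\end{equation}
for $v\in V$ and $x\in\Pin(V)$. The last identity holds because an orthogonal
change of basis multiplies $e_1\cdots e_{2n}$ by its determinant.

For a compact group $H$ and a locally compact $H$-space $X$, the groups
$K_H^j(X)$, $j\in\Z/2$, are those of \cite{Seg}. We use their formal
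properties freely: homotopy invariance, products, the exact sequence of a pair,
the isomorphism $K_H^j(X)\cong K_H^{j+1}(X\times\R)$, and the values
$K_H^0(H/K)=R(K)$ and $K_H^1(H/K)=\{0\}$ for a closed subgroup $K$.

\begin{definition}
Let $W$ be an orthogonal representation of $H$ of dimension $2m$. A
\emph{spinor module} for $W$ is a direct sum $M=M^0\oplus M^1$ of two unitary
representations of $H$, of total dimension $2^m$, together with an equivariant
$\R$-linear map $c\colon W\to\End(M)$ such that each $c(w)$ is odd and
self-adjoint with $c(w)^2=|w|^2$.
\end{definition}

The maps $c(w)\colon M^0\to M^1$ are invertible for $w\neq0$, so they define a
class $b_M\in K_H^0(W)$. Exchanging $M^0$ and $M^1$ changes its sign. If $M'$
is a spinor module for $W'$ and $\epsilon$ is the grading operator of $M$, then
$c(w)\otimes1+\epsilon\otimes c'(w')$ makes $M\otimes M'$ a spinor module for
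$W\oplus W'$. Its class is $b_M\times b_{M'}$, since products in $K$-theory are
given by tensor products of complexes \cite[\S3]{Seg}.

For a unitary representation $U$, the exterior algebra $\Lambda U$ with
$c(u)=(u\wedge\cdot)+(u\wedge\cdot)^*$ is a spinor module. Its class is the
usual Bott class $\lambda_U$.

\begin{theorem}[{\cite[Theorem 4.3]{At}, \cite[Proposition 3.2]{Seg}}]
\label{thm-Bott}
Let $U$ be a finite dimensional unitary representation of a compact group $H$.
For every locally compact $H$-space $X$, multiplication by $\lambda_U$ is an
isomorphism $K_H^j(X)\to K_H^j(X\times U)$.\footnote{For the spaces used below,
the case of Lie groups implies the general case. Indeed, $H$ acts on them
through a Lie quotient, and every equivariant bundle on a compact space is a
summand of a product bundle \cite[Proposition 2.4]{Seg}. Hence $K_H^j$ is the
direct limit of the groups $K_{H/N}^j$ over the Lie quotients $H/N$ through
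which $H$ acts, compatibly with the Bott classes.}
\end{theorem}

\begin{lemma}\label{lem-spinor}
Let $M$ be a spinor module for $W$. For every locally compact $H$-space $X$,
multiplication by $b_M$ is an isomorphism
$\beta_X\colon K_H^j(X)\to K_H^j(X\times W)$.
\end{lemma}

\begin{proof}
Let $\dim(W)=2m$. Both $M\otimes M$ and $\Lambda W_\C$ are spinor modules for
$W\oplus W=W_\C$. Through $ic$ they become modules of dimension $4^m$ over
$\Cl(W\oplus W)\cong M_{4^m}(\C)$. So the module maps
$M\otimes M\to\Lambda W_\C$ form a line $\C T$, with $T$ invertible. This line
is preserved under conjugation by $H$ and by the grading operators. Hence $T$
is equivariant up to a character $\chi$ of $H$, and $T$ is either even or odd.
It follows that
\[
\lambda_{W_\C}=\pm\chi\cdot(b_M\times b_M).
\]
Since $\pm\chi$ is a unit of $R(H)$, Theorem~\ref{thm-Bott} shows that
$\beta_{X\times W}\circ\beta_X$ is bijective for all $X$. Thus
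$\beta_{X\times W}$ is surjective and, replacing $X$ by $X\times W$, also
injective. Therefore $\beta_X$ is bijective.
\end{proof}

\section{The main result}\label{sec-main}

We keep the notation of the introduction, with $\dim(V)=2n$. If $X$ is a
$G$-space, the central element $-1\in G_\rho$ acts trivially on $X$. So every
$G_\rho$-bundle over $X$ is the sum of the two eigenbundles of $-1$, and the
eigenbundle for $+1$ is a $G$-bundle. For locally compact $X$ this gives a
decomposition
\begin{equation}\label{eq-split}
K_{G_\rho}^j(X)=K_G^j(X)\oplus K_{G_\rho}^j(X)^-.
\end{equation}
It is natural, and hence compatible with the exact sequences of pairs of
$G$-spaces. Multiplication by a class in the negative summand exchanges the two
summands.

\begin{proposition}\label{prop-line}
Let $L$ be the real line on which $G$ acts by $\mu=\det\circ\rho$. Then
\[
K_G^j(V)\cong K_{G_\rho}^{j+1}(L)^-
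\]
as $R(G)$-modules.
\end{proposition}

\begin{proof}
Consider the real subspace
\[
W=\{s+v+it\gamma: s,t\in\R,\ v\in V\}\subseteq\Cl(V)=\End(S).
\]
By \eqref{eq-gamma}, the element $v+it\gamma$ is skew-adjoint with square
$-|v|^2-t^2$. So $w=s+v+it\gamma$ satisfies
\[
w^*w=ww^*=s^2+|v|^2+t^2=:|w|^2.
\]
Let $(x,g)\in G_\rho$ act on $S$ by $x$. Again by \eqref{eq-gamma},
\[
xwx^*=s+\rho(g)v+i\mu(g)t\gamma,
\]
so conjugation makes $W$ a copy of the representation $\R\oplus V\oplus L$. Its
dimension is $2n+2$, and therefore
\[
M=S\oplus S,\qquad c(w)=\begin{pmatrix}0&w^*\\ w&0\end{pmatrix}
\]
is a spinor module for $W$ over the group $G_\rho$.

Since $-1$ acts on $M$ as minus the identity, the isomorphism $\beta_L$ of
Lemma~\ref{lem-spinor} exchanges the summands in \eqref{eq-split}. Thus
\[
K_{G_\rho}^{j+1}(L)^-\cong K_G^{j+1}(L\times W)
=K_G^{j+1}\big(V\times\R\times(L\oplus L)\big)\cong K_G^j(V).
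\]
The last step is Theorem~\ref{thm-Bott} for the complex representation
$L\oplus L=L_\C$, followed by the suspension isomorphism. All these maps are
$R(G)$-linear.
\end{proof}

We also need to know how representations restrict to a subgroup of index two.

\begin{lemma}\label{lem-index}
Let $K$ be a closed subgroup of index two in a compact group $H$, let
$h\in H\smallsetminus K$, and let $\sigma\in\widehat K$.
\begin{enumerate}
\item If $h\sigma\not\cong\sigma$, exactly one $\tau\in\widehat H$ contains
$\sigma$, and $\tau|_K\cong\sigma\oplus h\sigma$.
\item If $h\sigma\cong\sigma$, exactly two $\tau\in\widehat H$ contain
$\sigma$, and both restrict to $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\Ind_K^H\sigma$ restricts to $\sigma\oplus h\sigma$. By
Frobenius reciprocity, its irreducible constituents are the $\tau$ in question,
and
\[
\End_H(\Ind_K^H\sigma)\cong\Hom_K(\sigma\oplus h\sigma,\sigma).
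\]
In case (i) this space has dimension one, so $\Ind_K^H\sigma$ is irreducible.
In case (ii) it has dimension two, so $\Ind_K^H\sigma$ is the sum of two
inequivalent irreducible representations. Their restrictions add up to
$\sigma\oplus\sigma$, so each of them is $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In case (i) the action on $L$ is trivial. Proposition~\ref{prop-line} gives
$K_G^j(V)\cong K_{G_\rho}^j(\mathrm{pt})^-$, which is $R(G_\rho)^-$ for $j=0$
and zero for $j=1$.

In case (ii), $L$ is the interior of the equivariantly contractible interval
$[-\infty,\infty]$, whose boundary is the orbit $G_\rho/K_\rho$. The exact
sequence of this pair is
\[
0\longrightarrow K_{G_\rho}^0(L)\longrightarrow R(G_\rho)
\xrightarrow{\ \res\ }R(K_\rho)\longrightarrow K_{G_\rho}^1(L)
\longrightarrow0.
\]
By Proposition~\ref{prop-line}, its negative summand is the sequence
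\eqref{eq-main}. An irreducible representation of $G_\rho$ is negative if and
only if the constituents of its restriction to $K_\rho$ are. So, by
Lemma~\ref{lem-index}, the map $\res\colon R(G_\rho)^-\to R(K_\rho)^-$ is a
direct sum with one summand for each orbit in $\widehat K_\rho^-$, namely
\begin{align*}
\Z^2&\to\Z,&(a,b)&\mapsto a+b,&&\text{for each orbit in $\mathcal O_1$},\\
\Z&\to\Z^2,&a&\mapsto(a,a),&&\text{for each orbit in $\mathcal O_2$}.
\end{align*}
The first map is surjective with kernel $\Z$, and the second is injective with
cokernel $\Z$. Hence the kernel $K_G^1(V)$ is free on $\mathcal O_1$, and the
cokernel $K_G^0(V)$ is free on $\mathcal O_2$.
\end{proof}

The result can also be expressed through $\widehat G_\rho^-$ alone, in all
dimensions. If $\dim(V)$ is odd, we form $G_\rho$ from the representation
$V\oplus\R$.

\begin{corollary}[{\cite[Theorem 3.5]{EP}}]\label{cor-all}
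For $V$ of any dimension, $K_G^j(V)$ is a free abelian group. If $j+\dim(V)$ is
even, a basis is indexed by the fixed points of $\tau\mapsto\mu\tau$ in
$\widehat G_\rho^-$. If $j+\dim(V)$ is odd, a basis is indexed by the orbits of
length two of this map.
\end{corollary}

\begin{proof}
Since $K_G^j(V)\cong K_G^{j+1}(V\oplus\R)$, we may assume that $\dim(V)$ is
even. For trivial $\mu$ the claim is Theorem~\ref{thm-main}(i). Otherwise, note
that $\tau$ and $\mu\tau$ have the same restriction to $K_\rho$. In case (i) of
Lemma~\ref{lem-index}, uniqueness gives $\mu\tau\cong\tau$. In case (ii), an
intertwiner from $\tau$ to $\mu\tau$ commutes with $\sigma$, so it is a scalar,
and hence zero. Thus $\mathcal O_2$ corresponds to the fixed points and
$\mathcal O_1$ to the orbits of length two.
\end{proof}

\begin{remark}
Suppose that $\dim(V)$ is even and that $\rho$ lifts to a homomorphism into
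$\Pin^c(V)=\T\cdot\Pin(V)$. Then $G$ itself acts on $S$, and the proof of
Proposition~\ref{prop-line} gives $K_G^j(V)\cong K_G^{j+1}(L)$. The remaining
arguments apply with $\widehat G$ in place of $\widehat G_\rho^-$, which
recovers \cite[Theorem 3.8]{EP}.
\end{remark}

\section{Actions of $\Or(2)$}\label{sec-O2}

For $k\ge1$ let $V_k$ be the plane $\C$, on which $z\in\SO(2)=\T$ acts by $z^k$
and a fixed reflection acts by complex conjugation. We identify $\Spin(V_k)$
with $\T$ in such a way that $\Ad(u)=u^2$. Then
\[
K_\rho=\{(u,z)\in\T^2:u^2=z^k\},
\]
and its negative characters are $\chi_l(u,z)=uz^l$, $l\in\Z$. The elements of
$G_\rho\smallsetminus K_\rho$ act on $K_\rho$ by inversion, which sends
$\chi_l$ to $\chi_{-k-l}$. There is one fixed point if $k$ is even and none if
$k$ is odd. So Theorem~\ref{thm-main} gives
\[
K_{\Or(2)}^0(V_k)\cong\bigoplus_\N\Z,\qquad
K_{\Or(2)}^1(V_k)\cong
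\begin{cases}\Z&\text{if $k$ is even},\\ \{0\}&\text{if $k$ is odd}.\end{cases}
\]
The tangent space of $\GL(2,\R)/\Or(2)$ at the base point is the space of
symmetric matrices, which is $V_2\oplus\R$. The Connes--Kasparov isomorphism
therefore yields $K_0(C_r^*(\GL(2,\R)))\cong\Z$ and
$K_1(C_r^*(\GL(2,\R)))\cong\bigoplus_\N\Z$, in agreement with \cite{EP}.

\end{document}
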